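\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathsf{OPT}}

\title{A Short Analysis of \textsc{Flip} for\\ Online Matching in Convex Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Requests arrive online, and each can be served by any one of $d$ consecutive slots. The algorithm \textsc{Flip} tosses a single coin to decide whether all requests get their earliest free slot or all get their latest. Feng, Tang, Wang, and Wu proved that its competitive ratio is exactly $\frac{2d-1}{3d-2}$, even if the arrival order is chosen after the coin is seen. We give a short, self-contained proof of this theorem. We charge rejected requests directly to the slots that the two rules occupy. The argument applies to arbitrary arrival orders and consists of counting requests in intervals, followed by a charging step with two cases.
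\end{abstract}

\section{Introduction}

In online bipartite matching, a known set of resources is allocated to requests that appear one by one, and no assignment can be revised. Karp, Vazirani, and Vazirani~\cite{KVV90} showed that the best competitive ratio on general graphs is $1-1/e$. When the resources are appointment times or frequency channels, they lie on a line and each request accepts an interval of them. The graph is then \emph{convex} in the sense of Glover~\cite{Glo67}.

Feng, Tang, Wang, and Wu~\cite{FTWW26} showed that $1-1/e$ is still the best ratio on convex graphs, but that it can be beaten when all intervals have a common length $d$. Their algorithm \textsc{Flip} chooses uniformly between two greedy rules. The \emph{up-matching rule} always takes the earliest free slot in the interval, and the \emph{down-matching rule} always takes the latest. Either rule alone can lose nearly half of the optimum, yet the mixture always obtains more than two thirds.

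The algorithm takes one line to describe, but its analysis in~\cite{FTWW26}, the only one we know of, is long. It determines the worst arrival order for each rule, encodes a canonical maximum matching as an offset function, and groups certain local extrema of that function into chains. It then assigns intervals to the chains, classifies the ways in which these intervals can overlap, and relocates some of them. This suggests the following question.
\begin{center}
\emph{Can the guarantee of \textsc{Flip} be read off directly from the slots that the two rules occupy?}
\end{center}

\subsection{Our Results}

We show that it can, by reproving the main theorem of~\cite{FTWW26} in full. A \emph{semi-adaptive} adversary must commit to the graph before the coin is tossed, but may choose the arrival order afterwards.

\begin{theorem}[{\cite[Theorem 1.2]{FTWW26}}]
\label{theorem:main}
For every $d\geq 2$, on convex bipartite graphs in which every request has exactly $d$ neighbors, \textsc{Flip} is $\frac{2d-1}{3d-2}$-competitive against a semi-adaptive adversary. This ratio is tight for \textsc{Flip}, even against an oblivious adversary.
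\end{theorem}

Our contribution is the proof of the guarantee, in Sections~\ref{section:jams} and~\ref{section:load}. It relies on no outside result. The tight instance in Section~\ref{section:tight} is the one from~\cite{FTWW26}. We do not revisit that paper's two impossibility results for general algorithms.

\subsection{Our Techniques}

\paragraph{Parking the Rejected Requests.}
We may assume that the optimum serves every request. A request is rejected only inside a run of at least $d$ occupied slots, which we call a \emph{jam}. After the up-matching rule has finished, we let each rejected request move right and park at the first unused slot. The \emph{load} of a jam is the number of requests parked between it and the next jam. For the down-matching rule we park to the left. Whatever the arrival order, a jam of load $x$ exhibits an interval in which the number of requests that start there exceeds the number of slots by at least $x$.

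\paragraph{Charging Loads to Occupied Slots.}
Loads are at most $d-1$, so it suffices to pay each jam of load $x$ with $2x+1$ occupied slots. A jam can pay up to $d$ from its own slots. If it needs more, it borrows from the other rule. Either a jam of the other rule begins nearby and has enough slots to spare, or none does, and the other rule occupies enough of the $x$ slots just beyond the jam.

\paragraph{Comparison with the Original Proof.}
Three ingredients come from~\cite{FTWW26}: the reduction to instances in which all requests can be served, the idea that nearby losses of the two rules sum to at most $d-1$ (their Lemma~4.4), and the splitting of each charge between two tracks. In particular, our Lemma~\ref{lemma:packing} has the same form as their Lemma~4.5, with jams in place of chains. What is new is the definition of loads by parking and the borrowing argument. The first removes the need for worst-case orders, a canonical matching, and the offset function. The second picks slots that are disjoint from the outset, so no overlaps have to be classified or repaired.

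\subsection{Other Related Work}

\paragraph{Parking Functions.}
Sending an item to the first vacant position after its preferred one is linear probing, or the parking process of Konheim and Weiss~\cite{KW66}. We use the standard observation about this process that no item passes over a position that stays vacant. The up-matching rule itself is the parking rule behind interval and $\ell$-interval parking functions~\cite{CDMY20,AF23}, where the focus is on counting the inputs for which every car parks.

\paragraph{Greedy Matching with Fixed Priorities.}
Eden, Feige, and Feldman~\cite{EFF22} studied arrival orders chosen adversarially in response to a known priority order. The monotonicity of fixed-priority rules under vertex deletion (Lemma~\ref{lemma:monotone}) is familiar from analyses of \textsc{Ranking}~\cite{KVV90,BM08}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[a,b]$ for the set of integers from $a$ to $b$. Offline vertices are called \emph{slots} and are identified with consecutive integers. It is convenient to treat all other integers as slots with no neighbors. Online vertices are called \emph{requests}. The neighborhood of a request $v$ is its \emph{window} $[s(v),s(v)+d-1]$, and we say that $v$ \emph{starts} at $s(v)$ and \emph{ends} at $s(v)+d-1$. The size of a maximum matching is $\opt$.

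\paragraph{The Algorithm and the Adversary.}
The up-matching rule gives each arriving request the smallest free slot of its window, and the down-matching rule gives it the largest. Both reject the request if its window is full. The reflection $u\mapsto -u$ exchanges the two rules. \textsc{Flip} runs one of them, each with probability $1/2$.

Fix a graph and two arbitrary arrival orders, one for each rule. Let $A$ be the final set of slots occupied by the up-matching rule, and $B$ the final set occupied by the down-matching rule. The guarantee against a semi-adaptive adversary is the inequality
\begin{equation}
\label{equation:goal}
    \frac{|A|+|B|}{2}\;\geq\;\frac{2d-1}{3d-2}\cdot\opt .
\end{equation}

\section{From Rejected Requests to Jams}
\label{section:jams}

\subsection{Reduction to Instances in Which All Requests Can Be Served}

\begin{lemma}
\label{lemma:monotone}
For either rule, deleting requests from the arrival sequence cannot increase the number of occupied slots.
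\end{lemma}
\begin{proof}
Run the rule on the full and the shortened sequence side by side. We claim that every slot occupied in the shortened run is at that time also occupied in the full run. Suppose that this holds so far, and that a request now takes slot $u$ in the shortened run. All slots that it prefers to $u$ are occupied in that run, hence in both. So in the full run, either $u$ is already occupied or the request takes $u$.
\end{proof}

Delete all requests outside one fixed maximum matching. This preserves $\opt$ and increases neither $|A|$ nor $|B|$. We therefore assume from now on that there are $n=\opt$ requests and that some matching covers them all. We use this matching only through the easy direction of Hall's condition:
\begin{equation}
\label{equation:hall}
    \text{for every interval $I$, at most $|I|$ requests have their window inside $I$.}
\end{equation}

\subsection{Jams and Their Loads}

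After the up-matching rule has finished, take its rejected requests in any order. \emph{Park} each one at the first slot to the right of its window that is neither in $A$ nor taken by an earlier parked request. In the same way, and separately, park the requests rejected by the down-matching rule to the left of their windows, avoiding $B$. Parking is only a device for the analysis.

\begin{definition}[Jams and Loads]
An \emph{up-jam} is a maximal interval contained in $A$ that has at least $d$ slots. Its \emph{load} is the number of requests of the up-matching run parked to its right and before the next up-jam, if there is one. Symmetrically, a \emph{down-jam} is a maximal interval contained in $B$ that has at least $d$ slots. Its load is the number of requests of the down-matching run parked to its left and after the previous down-jam, if there is one.
\end{definition}

The window of a rejected request lies inside a jam of the rule that rejected it, so the request counts towards exactly one load for that rule. Writing $\ell(J)$ for the load of a jam $J$ and summing over the jams of both kinds, we get
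\begin{equation}
\label{equation:total-load}
    \sum_{J}\ell(J)=(n-|A|)+(n-|B|).
\end{equation}

The next lemma turns a load into a surplus of requests. Its conclusion concerns only the graph, which is what lets us compare two runs with unrelated arrival orders.

\begin{lemma}[Surplus]
\label{lemma:surplus}
Every load is at most $d-1$, and the following hold.
\begin{enumerate}
    \item[(a)] If an up-jam has last slot $b$ and load $x$, then there is a slot $p\leq b-d+1$ such that, for every $t\in[b-d+1,b]$, at least $(t-p+1)+x$ requests start in $[p,t]$.
    \item[(b)] If a down-jam has first slot $a$ and load $y$, then there is a slot $q\geq a+d-1$ such that, for every $t\in[a,a+d-1]$, at least $(q-t+1)+y$ requests end in $[t,q]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By reflection, it suffices to treat an up-jam $J$. Let $\pi(v)$ be the slot at which request $v$ is matched or parked in the up-matching run, and call these slots \emph{used}. By construction, $\pi$ is injective, $s(v)\leq\pi(v)$, and every slot of $[s(v),\pi(v)]$ is used. Let $p$ be the first slot of the maximal interval of used slots that contains $J$. Since $p-1$ is unused, every request with $\pi(v)\geq p$ has $s(v)\geq p$.

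It follows that the $t-p+1$ requests with $\pi(v)\in[p,t]$ all start in $[p,t]$. Now consider the $x$ requests that make up the load of $J$. They have $\pi(v)>b$, so they are not among those just counted, and they start at or after $p$. Each has its window inside $J$ or an earlier up-jam, so it starts at or before $b-d+1\leq t$. This proves (a).

Taking $t=b$ gives $(b-p+1)+x$ requests with windows inside $[p,b+d-1]$, so $x\leq d-1$ by~\eqref{equation:hall}.
\end{proof}

\section{Bounding the Total Load}
\label{section:load}

\subsection{Interaction Between the Two Rules}

A large load for one rule forces the other rule to do well nearby, in two ways.

\begin{lemma}[Interaction]
\label{lemma:interaction}
Consider an up-jam with last slot $b$ and load $x$.
\begin{enumerate}
    \item[(a)] If a down-jam with load $y$ has its first slot $a$ in $[b-d+2,b+d]$, then $x+y\leq d-1$.
    \item[(b)] At most $d-1-x$ slots of $[b+1,b+d-1]$ lie outside $B$.
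\end{enumerate}
\end{lemma}
\begin{proof}
Take $p$, and in part (a) also $q$, from Lemma~\ref{lemma:surplus}.

(a) Let $t=\max\{b-d+1,\,a-d\}$. The assumption on $a$ gives $t\in[b-d+1,b]$ and $t+d\in[a,a+d-1]$. By Lemma~\ref{lemma:surplus}, at least $(t-p+1)+x$ requests start in $[p,t]$, and at least $(q-t-d+1)+y$ requests end in $[t+d,q]$. The latter start after $t$, so the two groups are disjoint. All their windows lie inside $[p,q]$. Hence~\eqref{equation:hall} gives
\[
    (t-p+1+x)+(q-t-d+1+y)\leq q-p+1,
\]
that is, $x+y\leq d-1$.

(b) We show that $B$ contains at least $x$ of these $d-1$ slots. If it contains them all, we are done since $x\leq d-1$. Otherwise, let $z$ be the first of them outside $B$. At least $(b-p+1)+x$ requests start in $[p,b]$, and by~\eqref{equation:hall} at most $z-p$ of these end before $z$. So at least $x-(z-b-1)$ of them have $z$ in their window. Since $z$ stays free throughout the down-matching run, each of these requests is matched in that run to a slot of $[z+1,b+d-1]$. Together with the $z-b-1$ slots of $[b+1,z-1]$, this gives at least $x$ slots of $B$.
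\end{proof}

\subsection{Charging to Occupied Slots}

We split the charge $2\ell+1$ of a jam with load $\ell$ as
\begin{equation}
\label{equation:split}
    2\ell+1=\min\{2\ell+1,\,d\}+\max\{2\ell+1-d,\,0\}.
\end{equation}
The jam's own rule pays the first term, and the other rule pays the second.

\begin{lemma}[Packing]
\label{lemma:packing}
We have
\[
    \sum_{\text{down-jams }K}\min\{2\ell(K)+1,\,d\}
    \;+\sum_{\text{up-jams }J}\max\{2\ell(J)+1-d,\,0\}\;\leq\;|B|.
\]
\end{lemma}
\begin{proof}
Call the first $d$ slots of a down-jam its \emph{core}. Each down-jam $K$ reserves any $\min\{2\ell(K)+1,d\}$ slots of its core, which accounts for the first sum.

The \emph{territory} of an up-jam with last slot $b$ and load $x$ is the interval $[b-d+2,b+x]$. It begins inside the jam. It ends before the next up-jam, because $x$ requests are parked between the two. Hence territories are pairwise disjoint. If $2x+1>d$, the up-jam borrows $2x+1-d$ unreserved slots of $B$, as follows.
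\begin{itemize}
    \item \textbf{Case 1: some down-jam has its first slot in the territory.} Choose one, and let $y$ be its load. Since $b+x\leq b+d$, Lemma~\ref{lemma:interaction}(a) gives $y\leq d-1-x$. Its core therefore has at least $d-(2y+1)\geq 2x+1-d$ unreserved slots, and we borrow from these.

    \item \textbf{Case 2: no down-jam has its first slot in the territory.} Then no core meets $[b+1,b+x]$, since such a core would begin in $[b-d+2,b+x]$. As $x\leq d-1$, Lemma~\ref{lemma:interaction}(b) shows that $[b+1,b+x]$ contains at least $x-(d-1-x)=2x+1-d$ slots of $B$, and we borrow from these.
\end{itemize}
In Case~1, an up-jam borrows from a core that begins in its own territory. In Case~2, it borrows slots of its own territory that lie in no core. Since territories are disjoint and cores are disjoint, no slot is borrowed twice.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{theorem:main}]
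By reflection, Lemma~\ref{lemma:packing} also holds with the two kinds of jams exchanged and $A$ in place of $B$. Add the two inequalities, and then use~\eqref{equation:split}, the bound $\ell(J)\leq d-1$, and~\eqref{equation:total-load}:
\[
    |A|+|B|\;\geq\;\sum_J\bigl(2\ell(J)+1\bigr)
    \;\geq\;\Bigl(2+\frac{1}{d-1}\Bigr)\sum_J\ell(J)
    \;=\;\frac{2d-1}{d-1}\,\bigl(2n-|A|-|B|\bigr).
\]
This rearranges to $(3d-2)(|A|+|B|)\geq 2(2d-1)\,n$, which is~\eqref{equation:goal}.
\end{proof}

\section{Tightness of \textsc{Flip}}
\label{section:tight}

We finish the proof of Theorem~\ref{theorem:main} with the instance of~\cite[Section 5.1]{FTWW26}.

\paragraph{The Instance.}
The slots are $[1,3d-2]$, and both rules see the same arrival order. First come requests $L_1,\ldots,L_{d-1}$, where $L_i$ has window $[i,i+d-1]$. Next come $R_1,\ldots,R_{d-1}$, where $R_i$ has window $[d+i,2d+i-1]$. Last come $d$ requests with window $[d,2d-1]$.

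Sending $L_i$ to $i$, sending $R_i$ to $2d+i-1$, and filling $[d,2d-1]$ with the last group shows that $\opt=3d-2$. The up-matching rule sends $L_i$ to $i$ and $R_i$ to $d+i$, which leaves only slot $d$ for the last group. The down-matching rule sends $L_i$ to $i+d-1$ and $R_i$ to $2d+i-1$, which leaves only slot $2d-1$. Each rule thus serves $2d-1$ requests, and the ratio is exactly $\frac{2d-1}{3d-2}$. Figure~\ref{figure:tight} shows how the charging argument uses up every occupied slot on this instance.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.8cm,every node/.style={font=\small}]
\foreach \i in {1,...,10} {\node at (\i+0.5,2.45) {$\i$};}
\node[left] at (0.8,1.6) {up-matching};
\node[left] at (0.8,0.4) {down-matching};
\foreach \i in {1,2,3} {
    \draw[fill=blue!15] (\i,1.2) rectangle ++(1,0.8);
    \node at (\i+0.5,1.6) {b};
    \draw[dashed] (\i,0) rectangle ++(1,0.8);
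    \node at (\i+0.5,0.4) {$\bullet$};
}
\foreach \i in {4,5,6,7} {
    \draw[fill=blue!15] (\i,1.2) rectangle ++(1,0.8);
    \node at (\i+0.5,1.6) {r};
    \draw[fill=red!15] (\i,0) rectangle ++(1,0.8);
    \node at (\i+0.5,0.4) {r};
}
\foreach \i in {8,9,10} {
    \draw[dashed] (\i,1.2) rectangle ++(1,0.8);
    \node at (\i+0.5,1.6) {$\bullet$};
    \draw[fill=red!15] (\i,0) rectangle ++(1,0.8);
    \node at (\i+0.5,0.4) {b};
}
\end{tikzpicture}
\caption{The tight instance for $d=4$. Shaded slots are occupied, and dots are parked requests. Each rule has one jam, of load $3$. That jam reserves four of its own slots (r) and borrows three slots (b) from the other rule, by Case~2.}
\label{figure:tight}
\end{figure}

\section*{Declaration for the Use of AI}
This note, including its proofs, was written by the AI system Claude. It has not been refereed or machine-checked.

\begin{thebibliography}{FTWW26}

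\bibitem[AF$^+$23]{AF23}
T.~Aguilar-Fraga, J.~Elder, R.~E. Garcia, K.~P. Hadaway, P.~E. Harris, et al.
\newblock Interval and $\ell$-interval rational parking functions.
\newblock arXiv:2311.14055, 2023.

\bibitem[BM08]{BM08}
B.~Birnbaum and C.~Mathieu.
\newblock On-line bipartite matching made simple.
\newblock \emph{ACM SIGACT News}, 39(1):80--87, 2008.

\bibitem[CDMY20]{CDMY20}
E.~Colaric, R.~DeMuse, J.~L. Martin, and M.~Yin.
\newblock Interval parking functions.
\newblock arXiv:2006.09321, 2020.

\bibitem[EFF22]{EFF22}
A.~Eden, U.~Feige, and M.~Feldman.
\newblock Max-min greedy matching.
\newblock \emph{Theory of Computing}, 18, 2022.

\bibitem[FTWW26]{FTWW26}
Y.~Feng, Z.~G. Tang, K.~Wang, and X.~Wu.
\newblock Online matching in convex bipartite graphs.
\newblock arXiv:2609.05057, 2026.

\bibitem[Glo67]{Glo67}
F.~Glover.
\newblock Maximum matching in a convex bipartite graph.
\newblock \emph{Naval Research Logistics Quarterly}, 14(3):313--316, 1967.

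\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
\newblock An optimal algorithm for on-line bipartite matching.
\newblock In \emph{STOC}, pages 352--358, 1990.

\bibitem[KW66]{KW66}
A.~G. Konheim and B.~Weiss.
\newblock An occupancy discipline and applications.
\newblock \emph{SIAM Journal on Applied Mathematics}, 14(6):1266--1274, 1966.

\end{thebibliography}

\end{document}
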